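# Bimonads and bialgebroids without the right adjoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szlachányi proved that a linear bimonad on $R$-bimodules comes from a bialgebroid if and only if it has a right adjoint. We show that, for a class of rings including all noetherian rings and all finitely generated algebras over a field, this hypothesis can be weakened to right exactness. This holds outright for Hopf monads, and for all bimonads if there is no measurable cardinal. We then determine exactly the commutative noetherian rings over which the hypothesis can be omitted altogether, both for bimonads and for Hopf monads.

## 1. Introduction

Let $k$ be a commutative ring, $R$ a $k$-algebra, and ${}_R\mathcal M_R$ the monoidal category of $k$-central $R$-bimodules. For $R=k$ we write $\mathrm{Mod}_k$. **All functors are $k$-linear.** A *bimonad* is an opmonoidal monad. It *comes from a bialgebroid* $A$ if it is isomorphic, as a bimonad, to $A\otimes_{R^e}-$. For $R=k$, bialgebroids are bialgebras.

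### Known results

**Theorem** (Szlachányi [Sz, Theorem 5.4]). *A bimonad on ${}_R\mathcal M_R$ comes from a bialgebroid if and only if it has a right adjoint.*

By the Eilenberg–Watts theorem, having a right adjoint amounts to two conditions: being right exact, and preserving direct sums.

Bruguières, Lack and Virelizier [BLV, §7] showed that Hopf monads with a right adjoint correspond to Hopf algebroids. They also identified Hopf monads equipped with an augmentation with Hopf algebras in the centre. Hopf monads on finite-dimensional vector spaces come from Hopf algebras [BN], and finitary Hopf monads on sets come from groups [Gh].

To my knowledge, the right adjoint hypothesis on ${}_R\mathcal M_R$ has not been weakened. Recent work such as [De, Definition 4.28] still uses it as the definition of a bialgebroid.

### New results

Put $\mathfrak c=2^{\aleph_0}$. Call $R$ *left narrow* if no finitely generated left $R$-module contains a direct sum of $\mathfrak c$ nonzero submodules. Call $R$ *narrow* if $R$ or $R^{\rm op}$ is left narrow.

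One-sided noetherian rings are narrow. So are algebras with fewer than $\mathfrak c$ generators over a commutative noetherian ring, because every submodule of a finitely generated module then has fewer than $\mathfrak c$ generators. In particular, every ring of cardinality less than $\mathfrak c$ is narrow.

We use the following condition on $k$. It holds for all $k$ if there are no measurable cardinals, for instance if $V=L$.

$(*)$ *For each maximal ideal $\mathfrak m$ of $k$, there is no measurable cardinal greater than $|k/\mathfrak m|$.*

**Theorem A.** *Let $R$ be narrow and let $T$ be a bimonad on ${}_R\mathcal M_R$. Assume one of the following:*

* *(i) there is no measurable cardinal;*
* *(ii) $T$ is a Hopf monad, or merely a left or right pre-Hopf monad;*
* *(iii) $k$ is noetherian and satisfies $(*)$, and $R$ is a finitely generated $k$-module.*

*Then $T$ preserves direct sums. Hence $T$ comes from a bialgebroid if and only if it is right exact.*

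Section 4 shows that neither narrowness nor the assumption of one of (i)–(iii) can be dropped, and that the cardinal $\mathfrak c$ is optimal. The next two theorems remove right exactness as well.

**Theorem B.**

1. *Let $k$ be a field and $R\ne0$ a separable $k$-algebra. Every bimonad on ${}_R\mathcal M_R$ comes from a bialgebroid if and only if there is no measurable cardinal greater than $|k|$.*
2. *Let $k$ be noetherian. Every bimonad on $\mathrm{Mod}_k$ comes from a bialgebra if and only if $k$ is artinian Gorenstein and satisfies $(*)$.*

Call a class of $k$-modules *closed* if it contains $k$ and is closed under isomorphisms, products, direct sums, tensor products, and kernels of maps between its members.

**Theorem C.**

1. *If $R$ is quasi-Frobenius, every Hopf monad on ${}_R\mathcal M_R$ comes from a Hopf algebroid.*
2. *For noetherian $k$, the following are equivalent:*
   * *(a) every Hopf monad on $\mathrm{Mod}_k$ comes from a Hopf algebra;*
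   * *(b) every left or right pre-Hopf monad on $\mathrm{Mod}_k$ comes from a bialgebra;*
   * *(c) the only closed class is $\mathrm{Mod}_k$;*
   * *(d) for each maximal ideal $\mathfrak m$, either $k_{\mathfrak m}$ is artinian Gorenstein, or it has depth at least $2$ and is not regular of dimension $2$.*

For example, (a) holds for a polynomial ring in $d$ variables over a field exactly when $d\notin\{1,2\}$. It fails for $\mathbb C[[x,y]]$ but holds for $\mathbb C[[x,y,z]]/(xy-z^2)$. We do not classify the noncommutative $R$ for which right exactness is automatic.

Measurable cardinals play an analogous role in the theorem of Trnková and Blass on exact endofunctors of sets [Bl]. Lemma 3.3 adapts the Łoś–Eda argument for slender modules [EM, Chapter III]. Standard commutative algebra is used as in [BH].

## 2. Preliminaries

We write $(T,\mu,\eta)$ for the monad, and $\gamma_{X,Y}\colon T(X\otimes Y)\to TX\otimes TY$ and $\pi\colon TR\to R$ for its opmonoidal structure. Let $F\dashv U$ be the free and forgetful functors of the category of $T$-algebras, whose morphisms we call *$T$-maps*. We use two known facts.

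**(F1)** [Sz, §3]. The monad of a strong monoidal functor with a left adjoint is a bimonad. Conversely, the algebras of a bimonad form a monoidal category with unit $\mathbf 1=(R,\pi)$, and $U$ is strict monoidal.

**(F2)** [BLV, Theorem 2.15]. A bimonad is a *Hopf monad* if and only if the canonical $T$-maps
$$F(X\otimes UM)\to FX\otimes M,\qquad F(UM\otimes X)\to M\otimes FX$$
are invertible for all bimodules $X$ and all $T$-algebras $M$. It is *left* (respectively *right*) *pre-Hopf* if and only if the first (respectively second) map is invertible for $X=R$ and all $M$. In each case it suffices to test free $M$. For $M=FY$ the two maps are called the *fusion operators*. The first has underlying map $T(X\otimes TY)\to TX\otimes TY$, and its composite with $\eta$ is $\eta_X\otimes TY$.

## 3. Direct sums: proof of Theorem A

Replacing $R$ by $R^{\rm op}$ reverses the tensor product, so we may assume that $R$ is left narrow.

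For $X=\bigoplus_{i\in I}X_i$ there are canonical maps
$$\bigoplus_i TX_i\xrightarrow{\ c\ }TX\xrightarrow{\ q\ }\prod_iTX_i .$$
Their composite is the inclusion. Thus $c$ is injective, and we must prove that it is surjective.

**Lemma 3.1.** *Let $(\rho_j\colon X\to Y)_{j\in J}$ be bimodule maps such that each $x\in X$ is killed by all but finitely many $\rho_j$. For $\lambda\in k^J$ put $\rho_\lambda=\sum_j\lambda_j\rho_j$. Then, for each $\omega\in TX$, all the elements $T(\rho_\lambda)\omega$ lie in a single finitely generated left $R$-submodule of $TY$.*

*Proof.* Let $W=R^{(J)}$, with standard basis $(e_j)$. Define $\rho\colon X\to W\otimes Y$ by $\rho(x)=\sum_j e_j\otimes\rho_j(x)$. Regard $\lambda$ as the bimodule map $W\to R$ with $e_j\mapsto\lambda_j$. Then $\rho_\lambda=(\lambda\otimes Y)\rho$. Write
$$\gamma_{W,Y}\,T(\rho)\,\omega=\sum_{a=1}^n w_a\otimes\omega_a .$$
By the counit axiom and the naturality of $\gamma$,
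$$T(\rho_\lambda)\omega=(\pi\otimes TY)\,\gamma_{R,Y}\,T(\lambda\otimes Y)\,T(\rho)\,\omega=\sum_{a=1}^n\pi\big(T(\lambda)w_a\big)\,\omega_a .$$
This lies in $\sum_aR\omega_a$. ∎

**Lemma 3.2.** *$T$ preserves countable direct sums.*

*Proof.* Let $X=\bigoplus_{n\ge0}X_n$ and $Q=\operatorname{coker}c$. Let $\omega\in TX$ have class $\bar\omega\in Q$.

Let $J$ be the set of finite binary words, and put $Y=\bigoplus_{s\in J}X_{|s|}$. Let $\rho_s\colon X\to Y$ be the projection onto $X_{|s|}$ followed by the inclusion of the summand indexed by $s$. There are finitely many words of each length, so Lemma 3.1 applies to this family.

For an infinite binary word $b$, let $f_b$ be the sum of the $\rho_s$ over all prefixes $s$ of $b$. By Lemma 3.1, all the $T(f_b)\omega$ lie in a finitely generated left submodule $N\subseteq TY$.

Define $g_b\colon Y\to X$ to be the inclusion $X_{|s|}\to X$ on each summand indexed by a prefix $s$ of $b$, and zero on the other summands. Then $g_bf_b=1_X$. For $b'\ne b$, the map $g_{b'}f_b$ is the projection onto finitely many of the $X_n$, so $T(g_{b'}f_b)$ has image in $\operatorname{im}c$.

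The maps $T(g_{b'})$ together induce an $R$-linear map $TY\to\prod_{b'}Q$. It sends $T(f_b)\omega$ to the family with entry $\bar\omega$ at $b$ and zero elsewhere. Hence the finitely generated image of $N$ contains a direct sum of $\mathfrak c$ copies of $R\bar\omega$. Narrowness gives $\bar\omega=0$. ∎

Now let $I$ be arbitrary. For $S\subseteq I$, let $p_S\colon X\to X$ be the projection onto $\bigoplus_{i\in S}X_i$, and put $\omega_S=T(p_S)\omega$. Say that $\omega$ is *concentrated on* an ultrafilter $\mathcal U$ on $I$ if $\omega_S=\omega$ for $S\in\mathcal U$ and $\omega_S=0$ otherwise.

**Lemma 3.3.** *Every $\omega\in TX$ is a finite sum of elements concentrated on countably complete ultrafilters.*

*Proof.* Assume $\omega\neq0$. Call $S$ *null* if $\omega_S=0$. Subsets of null sets are null. For pairwise disjoint sets $S_0,S_1,\dots$, Lemma 3.2 shows that almost all $\omega_{S_n}$ vanish and that $\omega_{\bigcup S_n}=\sum_n\omega_{S_n}$.

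Thus the null sets form a $\sigma$-ideal, and the quotient Boolean algebra has no infinite family of disjoint nonzero elements. It is therefore finite. Partition $I$ into sets $I_1,\dots,I_r$ representing its atoms. Then $\omega=\sum_a\omega_{I_a}$, and $\omega_{I_a}$ is concentrated on the countably complete ultrafilter $\{S: S\cap I_a\text{ is not null}\}$. ∎

An element concentrated on a principal ultrafilter lies in $\operatorname{im}c$. An element concentrated on a nonprincipal ultrafilter lies in $\ker q$.

Recall also the following fact [Je, Chapter 10]. If $\mathcal U$ is nonprincipal and countably complete, then the least size $\kappa(\mathcal U)$ of a partition of $I$ into sets outside $\mathcal U$ is a measurable cardinal.

*Proof of Theorem A.* **Case (i).** All countably complete ultrafilters are principal, so $c$ is onto by Lemma 3.3.

**Case (ii).** By Lemma 3.3, the $T$-map $q\colon FX\to\prod_iFX_i$ has image $M=\bigoplus_iTX_i$. The surjection $TX\to M$ is split by $c$, so $TTX\to TM$ is onto. It follows that the action on $\prod_iFX_i$ carries $TM$ into $M$. Hence $M$ is a subalgebra, and the inclusions $FX_i\to M$ are $T$-maps.

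By (F2), the functor $TU$ is naturally isomorphic to $TR\otimes U(-)$ or to $U(-)\otimes TR$. Therefore the canonical map $\bigoplus_iTTX_i\to TM$ is invertible.

Put $e=\bigoplus_i\eta_{X_i}\colon X\to M$. Then $ce=\eta_X$, so $\mu_X\circ Tc\circ Te=1$. Thus $\mu_X\circ Tc\colon TM\to TX$ is onto. By naturality of $\mu$, it sends each summand $TTX_i$ into $c(TX_i)$. So $c$ is onto.

**Case (iii).** By Lemma 3.3, it suffices to rule out a nonzero $\omega$ concentrated on a nonprincipal countably complete ultrafilter $\mathcal U$.

The algebra $k^I$ acts diagonally on $X$, and hence on $TX$. By Lemma 3.1 with $\rho_i=p_{\{i\}}$, the module $Z=k^I\omega$ is finitely generated over $k$. Choose a maximal ideal $\mathfrak m$ with $Z/\mathfrak mZ\ne0$, and put $K=k/\mathfrak m$.

Since $\mathfrak m$ is finitely generated, $k^I/\mathfrak mk^I=K^I$. Functions vanishing on a member of $\mathcal U$ kill $\omega$. Hence $Z/\mathfrak mZ$ is a nonzero vector space over the field $K^I/\mathcal U$, and this field is a finite extension of $K$.

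By $(*)$ we have $\kappa(\mathcal U)\le|K|$. So there is a function $I\to K$ with no fibre in $\mathcal U$. Its class in $K^I/\mathcal U$ is transcendental over $K$, since a nonzero polynomial has finitely many roots. This is a contradiction.

The last assertion of the theorem follows from Szlachányi's theorem. ∎

This also gives a version of the reconstruction theorem of [Sz, §5.3] with no right adjoint.

**Corollary 3.4.** *Let $R$ be narrow and assume (i) or (iii). Let $\mathcal C$ be a $k$-linear abelian monoidal category, and let $\Phi\colon\mathcal C\to{}_R\mathcal M_R$ be faithful, exact and strong monoidal, with a left adjoint. Then $\mathcal C$ is monoidally equivalent, over ${}_R\mathcal M_R$, to the category of modules over a bialgebroid.*

*Proof.* By Beck's theorem $\Phi$ is monadic, and the comparison functor is monoidal [Sz, §3.3]. The associated bimonad is right exact, so Theorem A applies. ∎

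## 4. The hypotheses of Theorem A are needed

**Construction 4.1.** Let $G$ be an endofunctor of ${}_R\mathcal M_R$ that preserves countable direct sums. The forgetful functor from the category of pairs $(X,\,d\colon GX\to X)$ has a left adjoint, with monad $T=\bigoplus_{n\ge0}G^n$. If the monoidal structure lifts to the category of pairs, then $T$ is a bimonad by (F1).

**Proposition 4.2.** *If $R\ne0$ and $\kappa>|R|$ is measurable, then some exact bimonad on ${}_R\mathcal M_R$ does not preserve direct sums.*

*Proof.* Let $\mathcal U$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$, and put $GX=X^\kappa/\mathcal U$. This functor is exact. By completeness of $\mathcal U$, it preserves countable direct sums and $GR=R$. We claim that the natural map $GX\otimes GY\to G(X\otimes Y)$ is invertible.

It is onto, because in any family of tensors the number of simple summands needed is constant on some member of $\mathcal U$.

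For injectivity, note that a relation $\sum_{a=1}^n x_a\otimes y_a=0$ is the image of such a relation in $X'\otimes Y'$, where $X'\to X$ and $Y'\to Y$ are maps from finitely presented one-sided modules. Up to isomorphism, there are fewer than $\kappa$ such pairs $X',Y'$ with marked $n$-tuples. So if a relation holds on a member of $\mathcal U$, the same marked pair witnesses it on a member of $\mathcal U$. The induced maps $X'\to GX$ and $Y'\to GY$ give the relation in $GX\otimes GY$.

Thus $G$ is strong monoidal, and the monoidal structure lifts to pairs. The bimonad $T$ of Construction 4.1 is exact and has $G$ as a summand. The class of $(e_i)_{i<\kappa}$ in $G(R^{(\kappa)})$ does not lie in $\bigoplus_\kappa GR$. So $T$ does not preserve direct sums. ∎

**Proposition 4.3.** *Over a countable field $k$ there is an algebra $R$ of cardinality $\mathfrak c$ and an exact Hopf monad on ${}_R\mathcal M_R$ that does not preserve countable direct sums.*

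*Proof.* Let $\Lambda=\operatorname{End}_k(k^{(\mathbb N)})$ and $R=\Lambda^{\mathbb N}$, with coordinate idempotents $e_n$. The bimodules $\prod_nX_n$, where each $X_n$ is a $\Lambda$-bimodule, form a reflective subcategory containing $R$. The reflector is $TX=\prod_ne_nXe_n$. It is exact, but $T(\bigoplus e_nR)=R\neq\bigoplus e_nR$.

We claim that the map
$$\Big(\prod X_n\Big)\otimes_R\Big(\prod Y_n\Big)\to\prod(X_n\otimes_\Lambda Y_n)\tag{1}$$
is invertible. For each $p\geq1$ there are a row $u$ and a column $v$ of length $p$ over $\Lambda$ such that $vu$ is the identity matrix. Hence
$$\sum_i x_i\otimes y_i=\Big(\sum_i x_iv_i\Big)\otimes\Big(\sum_j u_jy_j\Big).$$
So every tensor over $\Lambda$ or over $R$ is simple, and (1) is onto.

Suppose that $x\otimes y=0$ in a tensor product over $\Lambda$. This already holds after the first factor is replaced by a finitely presented module mapping to it. Hence there are a row $\xi$ in the first factor, a column $\zeta$ in the second, and matrices $a,B$ over $\Lambda$, such that
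$$x=\xi a,\qquad \xi B=0,\qquad ay=B\zeta.$$
Choose $(u,v)$ and $(u',v')$ as above, of the lengths of $\xi$ and $\zeta$. Replacing $\xi,a,B,\zeta$ by $\xi v,\,ua,\,uBv',\,u'\zeta$, we may assume that all four have size $1\times1$.

If $x_n\otimes y_n=0$ for all $n$, these $1\times1$ witnesses assemble over $R$ and give $(x_n)\otimes(y_n)=0$. Thus (1) is injective.

By (F1), $T$ is a bimonad. The first fusion operator is the product of the isomorphisms $e_nX\otimes_Re_nYe_n\to e_nXe_n\otimes_\Lambda e_nYe_n$. The second is invertible by symmetry. ∎

## 5. Closed classes of modules

**Theorem 5.1.** *If a noetherian ring $k$ satisfies condition (d) of Theorem C, then every closed class $\mathcal D$ is all of $\mathrm{Mod}_k$.*

*Proof.* The class $\mathcal D$ is closed under limits and direct summands. It contains every second syzygy $\Omega^2X=\ker(P_1\to P_0)$, where $P_1\to P_0\to X\to0$ is a free presentation. Hence
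$$\operatorname{Tor}_2(N,X)=\ker(N\otimes\Omega^2X\to N\otimes P_1)\in\mathcal D\qquad(N\in\mathcal D,\ X\in\mathrm{Mod}_k).\tag{2}$$

Every module is the kernel of a map between products of injective hulls of simple modules. So fix a maximal ideal $\mathfrak m$, put $L=k_{\mathfrak m}$ and $K=k/\mathfrak m$, and let $E$ be the injective hull of $K$. It suffices to show that $E\in\mathcal D$. Note that tensor products of $L$-modules over $L$ and over $k$ agree.

If $L$ is artinian Gorenstein, then $E\cong L$ is a direct factor of $k$, and we are done. So assume that $L$ has depth at least $2$ and is not regular of dimension $2$. Choose $x,y\in\mathfrak m$ forming an $L$-regular sequence.

**Step 1: $K\in\mathcal D$.** By (2), it suffices to find $N\in\mathcal D$ with $\operatorname{Tor}_2(N,K)\ne0$, since this module is a $K$-vector space. Let $M$ be a finitely generated second syzygy of $K$. If $\operatorname{Tor}_2(M,K)=\operatorname{Tor}_4(K,K)$ is nonzero, take $N=M$.

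Otherwise $L$ is regular of dimension at most $3$, hence of dimension exactly $3$. Then $M_{\mathfrak m}$ has projective dimension $1$, and $\operatorname{Tor}_i(M,M)=\operatorname{Tor}_{i+4}(K,K)=0$ for $i>0$. The tensor square of the minimal resolution of $M_{\mathfrak m}$ is therefore a minimal resolution of $(M\otimes M)_{\mathfrak m}$, of length $2$. Take $N=M\otimes M$.

**Step 2: every $L$-module $X$ of finite length lies in $\mathcal D$.** If $k^r/N$ is an $L$-module of finite length, then $N$ is obtained from $k^r$ by repeatedly taking kernels of maps to $K$. So $N\in\mathcal D$. In particular, $X$ has a first syzygy $\Omega X\in\mathcal D$.

Choose $n\ge1$ such that $I=(x^n,y^n)$ kills $X$. The ideal $I'=\bigcap_j(I+\mathfrak m^j)$ is a limit of members of $\mathcal D$, so it lies in $\mathcal D$. By Krull's intersection theorem it is the preimage of $IL$ in $k$. Thus $\mathcal D$ contains
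$$\ker(I'\otimes\Omega X\to\Omega X)=\operatorname{Tor}^k_2(k/I',X)=\operatorname{Tor}^L_2(L/IL,X)\cong X.$$
The last isomorphism comes from the Koszul resolution of $L/IL$.

Taking limits, we see that $\mathcal D$ contains all finitely generated modules over the completion $\hat L$.

**Step 3: if $f\in\mathfrak mL$ is a nonzerodivisor, then every $L/(f)$-module lies in $\mathcal D$.** It suffices to treat the injective cogenerator $E[f]=\{e\in E:fe=0\}$ of $L/(f)$-modules. Write it as the cokernel of a map $\phi\colon P_1\to P_0$ of free $\hat L$-modules. On $P=P_0\oplus P_1$ consider the matrix factorization
$$d=\begin{pmatrix}f&\phi\\0&f\end{pmatrix},\qquad d'=\begin{pmatrix}f&-\phi\\0&f\end{pmatrix},\qquad dd'=d'd=f^2 .$$
Both maps are injective. Hence $d'$ identifies $N=\operatorname{coker}d$ with the kernel of $d$ on $P/f^2P$. The latter module is a direct sum of copies of $\hat L/(f^2)$, so $N\in\mathcal D$.

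It follows that $N\otimes_L\hat L/(f)=(N/fN)\otimes_L\hat L$ lies in $\mathcal D$. Since $N/fN$ is an $\hat L$-module, it is an $L$-linear retract of this module. Finally, $N/fN=E[f]\oplus P_1/fP_1$. Thus $E[f]\in\mathcal D$.

**Step 4: every module over $L_x=L[1/x]$ lies in $\mathcal D$.** It suffices to treat the injective cogenerator $C=\operatorname{Hom}_L(L_x,E)$ of $L_x$-modules. By Step 3,
$$W=\operatorname{Hom}_L(L_x/L,E)=\varprojlim E[x^n]\in\mathcal D .$$
Localizing the exact sequence $0\to W\to C\to E\to0$ at $x$ gives $W_x\cong C$.

A maximal ideal $\mathfrak n$ of $L_x$ has the form $\mathfrak pL_x$ with $\dim L/\mathfrak p=1$. Each associated prime $\mathfrak q$ of $L$ satisfies $\dim L/\mathfrak q\ge\operatorname{depth}L\ge2$. By prime avoidance, $\mathfrak p$ contains a nonzerodivisor. Step 3 now gives
$$\Pi=\prod_{\mathfrak n,\,j}L_x/\mathfrak n^j\in\mathcal D .$$

For every $L_x$-module $Y$, the map $Y\to Y\otimes_{L_x}\Pi$ is injective. For finitely generated $Y$, this holds because $Y\to\prod_{\mathfrak n,j} Y/\mathfrak n^jY$ is injective by Krull's theorem. The general case follows by taking direct limits.

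Hence the injective $L_x$-module $C$ embeds in $C\otimes_{L_x}\Pi\cong W\otimes_L\Pi\in\mathcal D$. It is a summand, so $C\in\mathcal D$.

**Step 5: every $L$-module $V$ without $x$-torsion lies in $\mathcal D$.** By Step 3, $\tilde V=\varprojlim V/x^jV$ lies in $\mathcal D$. Take the limit over $j$ of the exact sequences
$$0\to V/x^jV\xrightarrow{x^n}V/x^{j+n}V\to V/x^nV\to0 .$$
The transition maps are onto, so $\tilde V$ has no $x$-torsion and $\tilde V/x^n\tilde V=V/x^nV$. Therefore $V_x/V\to\tilde V_x/\tilde V$ is invertible, and
$$V=\ker(\tilde V\oplus V_x\to\tilde V_x).$$
Step 4 gives $V\in\mathcal D$.

**Step 6: $E\in\mathcal D$.** Since $x,y$ is a regular sequence, the Čech complex gives a flat resolution
$$0\to L\to L_x\oplus L_y\to L_{xy}\to H\to0$$
of its last cohomology module $H$. As $E_x=E_y=0$, we get $\operatorname{Tor}^L_2(H,E)=E$. Choose first syzygies $H'\subseteq P$ of $H$ and $E'\subseteq P'$ of $E$, with $P,P'$ free over $L$. Then
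$$E\cong\operatorname{Tor}_1^L(H,E')=\ker(H'\otimes E'\to P\otimes E').$$
The modules $H'$, $E'$ and $P$ lie in $\mathcal D$ by Step 5. So $E\in\mathcal D$. ∎

**Proposition 5.2.** *If a noetherian ring $k$ fails condition (d), then $\mathrm{Mod}_k$ has a proper, full, replete, reflective subcategory $\mathcal S$ that contains $k$ and is closed under tensor products.*

*Proof.* Let (d) fail at $\mathfrak m$, and put $L=k_{\mathfrak m}$ and $K=k/\mathfrak m$. We claim that either $\operatorname{Ext}^1(K,k)=\operatorname{Ext}_L^1(K,L)$ is nonzero, or $L$ is regular of dimension $2$.

Only the case of depth $0$ needs an argument. Let $\Gamma\ne0$ be the $\mathfrak m$-torsion submodule of $L$, and suppose that $\operatorname{Ext}^1_L(K,L)=0$. Since $\operatorname{Hom}(K,L/\Gamma)=0$, we get $\operatorname{Ext}^1_L(K,\Gamma)=0$. The quotient of the injective hull of $\Gamma$ by $\Gamma$ is then $\mathfrak m$-torsion with zero socle, so it is zero. Thus $\Gamma$ is an injective summand of $L$. Hence $L=\Gamma$ is artinian Gorenstein, contrary to assumption.

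*Case 1: $\operatorname{Ext}^1(K,k)\ne0$.* Choose a nonsplit sequence $\xi\colon0\to k\to B\to K\to0$. Let $\mathcal S$ consist of the modules $M$ for which $M\to M\otimes B$ is injective.

This class contains $k$ and is closed under submodules and products, so it is reflective. It is proper: otherwise $\xi$ would be pure, and it would split because $K$ is finitely presented.

Let $M,N\in\mathcal S$. The sequence $M\otimes\xi$ is short exact. To prove $M\otimes N\in\mathcal S$, we show that its connecting map
$$\partial\colon\operatorname{Tor}_1(M\otimes K,N)\to M\otimes N$$
is zero. Each $m\in M$ defines a morphism $\xi\to M\otimes\xi$. Since $M\otimes K$ is a vector space, the images of $\operatorname{Tor}_1(K,N)$ under these morphisms generate $\operatorname{Tor}_1(M\otimes K,N)$. The connecting map $\operatorname{Tor}_1(K,N)\to N$ of $\xi$ is zero because $N\in\mathcal S$. By naturality, $\partial=0$.

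*Case 2: $L$ is regular of dimension $2$.* Let $\mathcal S$ consist of the modules $M$ with $\operatorname{Hom}(K,M)=\operatorname{Ext}^1(K,M)=0$. These are the closed modules of the $\mathfrak m$-torsion theory, so $\mathcal S$ is reflective [St, Chapters IX–X]. It contains $k$ but not $K$. By self-duality of the Koszul complex over $L$,
$$M\in\mathcal S\iff \operatorname{Tor}_1(K,M)=\operatorname{Tor}_2(K,M)=0 .$$
This condition depends only on $M_{\mathfrak m}$, so we may check closure under tensor products over $L$.

For $M,N\in\mathcal S$, consider the spectral sequence
$$E^2_{p,q}=\operatorname{Tor}_p(K,\operatorname{Tor}_q(M,N))\ \Rightarrow\ H_{p+q}(K\otimes^{\mathbf L}M\otimes^{\mathbf L}N).$$
The abutment is $\operatorname{Tor}_*(K,M)\otimes_K\operatorname{Tor}_*(K,N)$, which vanishes in positive degrees. Only the columns $p=0,1,2$ occur. Hence $E^2_{1,q}=0$ for all $q$, and $E^2_{2,0}$ embeds in $E^2_{0,1}=K\otimes Z$, where $Z=\operatorname{Tor}_1(M,N)$. It remains to show that $K\otimes Z=0$.

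Since $\operatorname{Tor}_1(K,Z)=E^2_{1,1}=0$, the functor $-\otimes Z$ is exact on modules of finite length. Since $L$ is a domain, any $z\in Z$ is killed by some nonzero $a$, say $a\in\mathfrak m^nL\setminus\mathfrak m^{n+1}L$. The injection $K\to L/\mathfrak m^{n+1}L$ given by $1\mapsto a$ induces an injection $Z/\mathfrak mZ\to Z/\mathfrak m^{n+1}Z$. This injection kills the class of $z$, so $z\in\mathfrak mZ$. ∎

## 6. Hopf monads: proof of Theorem C

*Proof of part 1.* By (F2), there are isomorphisms
$$F(Z\otimes TX)\cong FZ\otimes FX\cong F(TZ\otimes X),$$
natural in $X$. The last expression preserves colimits in $X$. Take $Z=R\otimes_kR$ and consider $T$-maps into $\mathbf 1$. It follows that
$$X\longmapsto\operatorname{Hom}_{R\text{-}R}(R\otimes_kTX,R)=\operatorname{Hom}(TX_R,R_R)$$
sends colimits to limits.

Since $R$ is quasi-Frobenius, $R_R$ is an injective cogenerator, so $\operatorname{Hom}(-,R_R)$ reflects isomorphisms. Thus $T$ preserves colimits. It comes from a Hopf algebroid by [Sz] and [BLV, §7]. ∎

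For part 2, and again in Section 7, we need some notation. Let $T$ be a bimonad on $\mathrm{Mod}_k$ that preserves direct sums. Put $A=Tk$. For $x\in X$ let $\hat x\colon k\to X$ send $1$ to $x$, and define
$$\theta_X\colon A\otimes X\to TX,\qquad a\otimes x\mapsto T(\hat x)a .$$
This map is natural in $X$, and it is invertible for free $X$. If it is invertible for all $X$, then $T$ has a right adjoint and so comes from a bialgebra.

Call a $T$-algebra $(M,\alpha)$ *trivial* if every $\hat m$ is a $T$-map $\mathbf 1\to M$. Equivalently, $\alpha\theta_M=\pi\otimes M$. The unit $\mathbf 1$ is trivial. Products, subalgebras, direct sums and tensor products of trivial algebras are trivial.

The map $h_M=(A\otimes\alpha)\gamma_{k,M}\colon TM\to A\otimes M$ is natural for $T$-maps, and $h_{\mathbf 1}$ is the identity. Naturality with respect to the maps $\hat m$ gives
$$h_M\theta_M=1\qquad\text{for trivial }M.\tag{3}$$

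*Proof of part 2.* **(d)⇒(c)** is Theorem 5.1.

**(c)⇒(b).** By symmetry, assume that $T$ is left pre-Hopf. It preserves direct sums by Theorem A. By (F2), each $h_M$ is invertible. So by (3), $\theta_M$ is invertible for trivial $M$, and the action on such an $M$ is $(\pi\otimes M)\theta_M^{-1}$.

Consequently every linear map between trivial algebras is a $T$-map, and its kernel is a trivial algebra. The modules underlying trivial algebras therefore form a closed class. By (c), this class is all of $\mathrm{Mod}_k$. Hence $\theta$ is invertible.

**(b)⇒(a).** A bialgebra with invertible fusion operators is a Hopf algebra [BLV].

**(a)⇒(d).** Suppose that (d) fails. Let $T$ be the reflector onto the subcategory $\mathcal S$ of Proposition 5.2. It is a bimonad by (F1). To see that it is Hopf, we use the argument of Day's reflection theorem [Da]; see [HSZ] for related idempotent monads.

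For $N\in\mathcal S$ and any $Y$, the module $\operatorname{Hom}(Y,N)$ is the kernel of a map between powers of $N$, so it lies in $\mathcal S$. Hence $\eta_X$ induces a bijection $\operatorname{Hom}(TX\otimes Y,N)\cong\operatorname{Hom}(X\otimes Y,N)$.

Since $TX\otimes TY\in\mathcal S$, the map $\eta_X\otimes TY$ is therefore a reflection of $X\otimes TY$ into $\mathcal S$. This says that the first fusion operator is invertible. The second is invertible by symmetry.

Finally, $\eta_k$ is invertible. If $T$ preserved colimits, then $\eta$ would be invertible everywhere, and $\mathcal S$ would not be proper. So this Hopf monad does not come from a bialgebra. ∎

## 7. Arbitrary bimonads: proof of Theorem B

*Proof of part 1.* The algebra $R$ is finite-dimensional and $R^e$ is semisimple. So every additive endofunctor of ${}_R\mathcal M_R$ is exact. Theorem A(iii) gives sufficiency, and Proposition 4.2 gives necessity. ∎

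For part 2 we need one more counterexample. For a module $M$ over a discrete valuation ring $\mathcal O$, let $DM$ be its largest divisible torsion submodule. This is a direct summand of $M$, and the functor $D$ preserves direct sums.

**Lemma 7.1.** *Over $\mathcal O$, the natural map $(DM\otimes N)\oplus(M\otimes DN)\to D(M\otimes N)$ is invertible.*

*Proof.* Both summands are divisible and torsion, and $DM\otimes DN=0$. After splitting off $DM$ and $DN$, it remains to show that $DM=DN=0$ implies $D(M\otimes N)=0$.

The vanishing of $D$ is preserved by extensions. Write $t$ for the torsion submodule. Torsion-free $\mathcal O$-modules are flat, so $M\otimes N$ has a filtration with factors
$$tM\otimes N,\qquad (M/tM)\otimes tN,\qquad (M/tM)\otimes(N/tN).$$
The last factor is torsion-free. So it suffices to show that $D(Z\otimes Y)=0$ when $Z$ is torsion, $DZ=0$, and $Y$ is arbitrary.

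By Kulikov's theorem on basic submodules [KT], $Y$ has a pure submodule $B$ that is a direct sum of cyclic modules and has divisible quotient. Then $Z\otimes Y\cong Z\otimes B$ is a direct sum of copies of $Z$ and of modules with nonzero annihilator. The functor $D$ vanishes on each of these. ∎

**Proposition 7.2.** *If $k$ is noetherian and not artinian, then some bimonad on $\mathrm{Mod}_k$ is not right exact.*

*Proof.* Choose primes $\mathfrak p\subsetneq\mathfrak q$, an element $z\in\mathfrak q\setminus\mathfrak p$, and a discrete valuation ring $\mathcal O$ dominating $(k/\mathfrak p)_{\mathfrak q}$. Put $GX=D(\mathcal O\otimes_kX)$.

The functor $G$ preserves direct sums and vanishes on free modules. It sends $\operatorname{coker}(k\to k_z)$ to $\mathcal O_z/\mathcal O\ne0$. So it is not right exact.

Lemma 7.1 gives a natural decomposition
$$G(X\otimes Y)=(GX\otimes Y)\oplus(X\otimes GY).$$
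Given pairs $(X,d)$ and $(Y,d')$, equip $X\otimes Y$ with the map that is $d\otimes1$ on the first summand and $1\otimes d'$ on the second. The unit is $(k,0)$. This product is associative, because $G(X\otimes Y\otimes Z)$ is the sum of three summands, on each of which the two bracketings agree.

Construction 4.1 now gives a bimonad with $G$ as a summand. It is therefore not right exact. ∎

*Proof of part 2. Necessity.* By Proposition 7.2, $k$ is artinian. By Theorem C it is Gorenstein.

Suppose that $\kappa>|k/\mathfrak m|$ is measurable. Write $k=k_{\mathfrak m}\times k'$; then $|k_{\mathfrak m}|<\kappa$. The bimonad of Proposition 4.2 on the first factor, together with the identity on the second, does not preserve direct sums. So $(*)$ must hold.

*Sufficiency.* By Theorem A(iii), a bimonad $T$ preserves direct sums. We show that $\theta$ is invertible.

Free modules, as coproducts of copies of $\mathbf 1$, are trivial algebras, and all linear maps between them are $T$-maps. Over an artinian Gorenstein ring every module embeds in a free module, so every module is the kernel of a map between free modules. Thus every module carries a trivial algebra structure. By (3), every $\theta_X$ is injective.

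For surjectivity, give a residue field $K$ a trivial algebra structure, so that the quotient map $u\colon\mathbf 1\to K$ is a $T$-map. Given $X$, choose $p\colon P\to X$ with $P$ free and $p\otimes K$ invertible. The linear map
$$X\to X\otimes K\cong P\otimes K\xrightarrow{\eta_P\otimes K}TP\otimes K$$
extends to a $T$-map $g\colon FX\to FP\otimes K$.

The $T$-maps $(Fp\otimes K)g$ and $FX\otimes u$ agree after composition with $\eta_X$, so they are equal. The second is onto, hence $Tp\otimes K$ is onto. Now $Tp\circ\theta_P=\theta_X\circ(A\otimes p)$, and $\theta_P$ is invertible. So $\theta_X\otimes K$ is onto.

This holds for every residue field $K$, and the radical of $k$ is nilpotent. Therefore $\theta_X$ is onto. ∎
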